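\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{{\large ON PROCESSOR SHARING QUEUES\\ WITH GENERAL BALKING FUNCTIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the sojourn time density $p_n(t)$ of a customer who joins $n$ others in an $M/M/1$ processor sharing queue with admission rates $\rho b_n$. Zhen, van Leeuwaarden and Knessl solved this problem for $b_n=1/(n+1)$. We give a closed form solution for $\rho b_n=\lambda+\alpha/(n+1)$, a family that links their model to the queue without balking and whose tail undergoes a phase transition. We then prove that, among all positive nonincreasing $b_n$ tending to zero, the multiples of $1/(n+1)$ are the only ones for which the decay rate of $p_n(t)$ is an algebraic function of $\rho$. The asymptotic structure, in contrast, is not special. For every positive sequence $b_n\to0$, without monotonicity or a rate of convergence, we approximate $p_n(t)$ as $n\to\infty$ with a relative error that tends to zero uniformly in $t\ge0$. We also treat admission rates with a positive limit.
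\end{abstract}

\section{Introduction}

In a queue with balking, the chance that an arrival enters depends on the congestion that it finds. Such models go back to Haight \cite{HA} and Morse \cite{MO}, whose examples include joining probabilities that decay harmonically and exponentially. Under processor sharing (PS) a customer is slowed down by later arrivals, so the whole balking function affects the sojourn time.

Without balking the problem is classical. It is equivalent to finding the waiting time under random order of service (see \cite{BO}), for which Pollaczek \cite{PO} and Flatto \cite{FL} obtained an integral representation and a tail of the form $t^{-5/6}\exp(-c_0t-c_1t^{1/3})$. Guillemin and Boyer \cite{GU} gave a spectral treatment. Zhen and Knessl \cite{ZK} expanded the density $p_n(t)$, conditioned on $n$ other customers, for large $n$ and $t$.

The closest earlier work is that of Zhen, van Leeuwaarden and Knessl \cite{ZLK}. For $b_n=1/(n+1)$ they expanded $p_n(t)$ in Laguerre polynomials, with the eigenvalues
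\begin{equation}\label{old}
-1+\frac{-\rho\pm\sqrt{\rho^2+4m\rho}}{2m},\qquad m=1,2,\ldots,
\end{equation}
and sketched the asymptotics in five regions of the $(n,t)$ plane. They remarked that an exact solution seems to be lost already for $b_n=1/(n+\beta)$ with $\beta\ne1$, and left general $b_n$ open. Later papers treat finite populations \cite{ZLK2} and finite capacity \cite{ZK2} asymptotically. For state-dependent PS systems there are also numerical approximations \cite{BR}, and transform equations and moment algorithms \cite{BB}.

Here we allow any positive admission rates $\rho b_n$ that converge to a limit $\lambda<1$. Our results are as follows.
\begin{itemize}
\item[(i)] A closed form spectral representation for $\rho b_n=\lambda+\alpha/(n+1)$. Its two boundary cases are Theorem 2.1 of \cite{ZLK} and Pollaczek's integral.
\item[(ii)] A discrete spectral representation for every $b_n\to0$, and a converse to \eqref{old}: for nonincreasing $b_n\to0$, the leading eigenvalue is algebraic in $\rho$ only if $b_n=b_0/(n+1)$.
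\item[(iii)] Asymptotics for $n\to\infty$, uniform on the whole half-line $t\ge0$. They hold for every $b_n\to0$, and more generally whenever the top of the spectrum is isolated. In all other cases they hold for $t=O(n)$.
\end{itemize}

Several of the tools are standard. The spectral theory of birth--death processes with killing is discussed in \cite{CD}, and the finite analogue of the expansion in (ii) appears in \cite{ZLK2}. The polynomials in (i) are Pollaczek polynomials, whose orthogonality measures are known \cite{CI}; we rederive what we need, by generating functions as in \cite{ZLK}. Part (iii) combines exponential tilting with a local limit theorem, as in the saddlepoint method \cite{DA}. Analytic continuation of tridiagonal eigenvalues in a parameter is studied in \cite{DM}, and finite spectral curves in \cite{SH}, but our proof of the converse does not use their results.

\subsection{Counting the tagged customer}

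We index the rates as in the basic equation of \cite{ZLK}. Thus $\rho b_n$ is the admission rate while the tagged customer has $n$ companions, at which time the system holds $n+1$ customers. Suppose that arrivals count everybody, including the tagged customer, and follow Haight's rule of joining $j$ customers with probability $1/(j+1)$. Then $b_n=1/(n+2)$ in this indexing. This case is not covered by \eqref{old}, but it is covered by (ii) and (iii).

\section{Problem statement and summary of results}

We take the service rate to be one, put $\lambda_n=\rho b_n$, and assume throughout that
\begin{equation}\label{ass}
\lambda_n>0,\qquad \lambda_n\to\lambda\in[0,1).
\end{equation}
The conditional sojourn time density is the bounded solution of
\begin{equation}\label{ode}
p_n'=(Qp)_n\equiv\frac{n}{n+1}\,p_{n-1}-(1+\lambda_n)\,p_n+\lambda_n\,p_{n+1},\qquad p_n(0)=\frac1{n+1}.
\end{equation}
Let
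\[
\pi_0=1,\qquad \pi_n=\lambda_0\cdots\lambda_{n-1},\qquad a_n=\frac{n+1}{n+2}\,\lambda_n .
\]
The operator $Q$ is bounded and self-adjoint on the space $\mathcal H$ with norm $\|f\|^2=\sum(n+1)\pi_n|f_n|^2$. We write $-\gamma$ for the maximum of its spectrum, so that $\gamma$ is the exponential decay rate of $p_n(t)$. We shall see that
\[
0<\gamma\le\gamma_*\equiv(1-\sqrt\lambda)^2 .
\]
The polynomials $\phi_n(\nu)$ are defined by the recurrence $Q\phi=\nu\phi$ with $\phi_0=1$. For $\lambda>0$ we set $\alpha_\pm=\lambda/(1\mp\sqrt\lambda)$. We also use the parametrization
\begin{equation}\label{nuw}
\nu(w)=\frac1w+\lambda w-1-\lambda .
\end{equation}

We begin with the family that we can solve in closed form.

\begin{theorem}\label{th1}
Let $\lambda_n=\lambda+\alpha/(n+1)$ with $0<\lambda<1$ and $\alpha\ge0$, and put $\kappa=\alpha/\lambda$. Then
\begin{equation}\label{exact}
p_n(t)=\int_0^\pi W(\psi)\,\phi_n(\nu_\psi)\,e^{\nu_\psi t}\,d\psi
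+\sum_{\pm:\ \alpha>\alpha_\pm}\ \sum_{m=1}^\infty C_m(w_m^\pm)\,\phi_n(\nu_m^\pm)\,e^{\nu_m^\pm t}.
\end{equation}
Here $\nu_\psi=-1-\lambda+2\sqrt\lambda\cos\psi$, $\nu_m^\pm=\nu(w_m^\pm)$, and
\begin{align}
\frac1{w_m^\pm}&=\frac{-\alpha\pm\sqrt{\alpha^2+4m[\alpha+(m-1)\lambda]}}{2m},\label{wm}\\
C_m(w)&=\binom{\kappa+m-1}{m-1}\frac{[\lambda w(w-1)]^{m-1}(1-\lambda w^2)^{\kappa+2}}{(2m+\alpha w)(1-\lambda w)^{\kappa+m}},\label{Cm}\\
\phi_n(\nu(w))&=w^n\,{}_2F_1\Big(-n,A(w);1+\kappa;1-\frac1{\lambda w^2}\Big),\label{hyp}
\end{align}
with $A(w)=[1-\alpha w(w-1)]/(1-\lambda w^2)$. The weight is
\begin{equation}\label{W}
W(\psi)=\frac{(2\sin\psi)^{1+\kappa}\,e^{(2\psi-\pi)\chi}}{2\pi\,\Gamma(1+\kappa)}\,
\Big|\Gamma(A)\,\big(1-\sqrt\lambda\,e^{i\psi}\big)^{-A}\Big|^2,
\end{equation}
where
\[
A=A(\lambda^{-1/2}e^{-i\psi})=\frac{1+\kappa}2-i\chi,\qquad
\chi=\frac{(1-\kappa)\cos\psi+\kappa\sqrt\lambda}{2\sin\psi}.
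\]
For fixed $n$ and $t\to\infty$, $p_n(t)$ is asymptotic to a positive constant times
\begin{equation}\label{tails}
\begin{cases}
t^{-5/6}\exp\big\{-\gamma_*t-3\big[\frac\pi2(1-\alpha/\alpha_+)\big]^{2/3}\lambda^{1/6}t^{1/3}\big\},&\alpha<\alpha_+,\\
t^{-1-\kappa/2}\,e^{-\gamma_*t},&\alpha=\alpha_+,\\
e^{\nu_1^+t},&\alpha>\alpha_+.
\end{cases}
\end{equation}
\end{theorem}

For $\alpha=0$ only the integral remains, and \eqref{exact} is Pollaczek's formula. If $\lambda\to0$ with $\alpha=\rho$, the eigenvalues tend to \eqref{old} and $\alpha w(w-1)\to m$. Then
\[
C_m\to\frac{m^{m-1}}{m!}\,e^{-m}\frac{\nu}{\nu-1},
\]
which is the coefficient found in \cite{ZLK}. Between these two extremes, each infinite sequence of eigenvalues leaves the continuous spectrum all at once, one at $\alpha=\alpha_-$ and the other at $\alpha=\alpha_+$.

For general rates we introduce the continued fractions
\begin{equation}\label{g}
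g_k(\theta)=\frac1{1+\theta+\lambda_k-a_k\,g_{k+1}(\theta)},\qquad k\ge0,
\end{equation}
continued analytically from large $\theta$. For an eigenvalue $\nu$ of $Q$ we put
\[
C(\nu)=\sum_{j\ge0}\pi_j\phi_j(\nu)\Big/\sum_{j\ge0}(j+1)\pi_j\phi_j(\nu)^2 .
\]

\begin{theorem}\label{th2}
If $\lambda_n\to0$, the spectrum of $Q$ consists of $-1$ and two infinite sequences of simple eigenvalues, $\nu_m\downarrow-1$ and $\widetilde\nu_m\uparrow-1$, which are the poles of $g_0$. We have the absolutely convergent expansion
\begin{equation}\label{disc}
p_n(t)=\sum_\nu C(\nu)\,\phi_n(\nu)\,e^{\nu t}
\end{equation}
over all eigenvalues {\rm(}including $-1$, if it is one{\rm)}. In particular $\gamma<\gamma_*$. This inequality also holds if $\lambda>0$ and $\liminf n(\lambda_n-\lambda)>\alpha_+$.

Whenever $\gamma<\gamma_*$, we have $e^{\gamma t}p_n(t)\to C(-\gamma)\phi_n(-\gamma)>0$ as $t\to\infty$.
\end{theorem}

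By Theorem \ref{th1} the constant $\alpha_+$ cannot be lowered. Theorem \ref{th2} shows that the form of the expansion in \cite{ZLK} persists for all $b_n\to0$. The next result shows that the algebraic formula \eqref{old} does not.

\begin{theorem}\label{th3}
Let $b_n$ be positive and nonincreasing with $b_n\to0$, and let $\gamma(\rho)$ be the decay rate for $\lambda_n=\rho b_n$. The following are equivalent.
\begin{enumerate}
\item There is a nonzero polynomial $P$ such that $P(\rho,\gamma(\rho))=0$ for all $\rho$ in some open interval.
\item $b_n=b_0/(n+1)$ for all $n$.
\end{enumerate}
\end{theorem}

Thus $\gamma(\rho)$ is a transcendental function for $b_n=1/(n+\beta)$ with $\beta>0$, $\beta\ne1$. This proves a precise form of the remark in \cite{ZLK}. The same conclusion holds for $b_n=e^{-cn}$.

We next let $n\to\infty$, with the rates fixed. For $\theta>-\gamma_*$ let $w(\theta)$ be the smallest positive solution of $\nu(w)=\theta$; if $\lambda=0$ this is $1/(1+\theta)$. Define
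\begin{gather*}
h_k=g_k+a_kg_kg_{k+1}+a_ka_{k+1}g_kg_{k+1}g_{k+2}+\cdots,\\
\Pi_0=1,\qquad \Pi_n=g_1g_2\cdots g_n,\qquad S(\theta)=\sum_{k=0}^\infty\frac{h_k(\theta)}{\Pi_k(\theta)}\quad(-\gamma<\theta<0),\\
T_n(\theta)=-\frac{\Pi_n'(\theta)}{\Pi_n(\theta)},\qquad \sigma_n^2(\theta)=n\,(\log w)''(\theta),\qquad \ell(y)=\Pi_{\lfloor y\rfloor}(0).
\end{gather*}
Let $\Phi$ be the standard normal distribution function, let $\delta=\lambda/(1-\lambda)$, and let
\[
\Psi_a(y)=\frac1{\Gamma(1+a)}\int_0^\infty z^a\exp\Big(-z-\frac{z^2}{2y^2}\Big)\,dz .
\]

\begin{theorem}\label{th4}
Assume \eqref{ass} and $\gamma<\gamma_*$, the latter being automatic if $\lambda=0$. As $n\to\infty$ the following hold, uniformly in the indicated ranges of $t$.
\begin{enumerate}
\item For $0\le t\le T_n(0)+\sqrt n$, with $\sigma=\sigma_n(0)$,
\begin{equation}\label{as1}
p_n(t)\sim\frac{\ell(n)}{n\sigma}\int_0^\infty\Phi'\Big(\frac{s+t-T_n(0)}\sigma\Big)\frac{ds}{\ell((1-\lambda)s)}.
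\end{equation}
\item For $T_n(0)+\sqrt n\le t<T_n(-\gamma)$, with $\theta\in(-\gamma,0)$ the solution of $T_n(\theta)=t$ and $\sigma=\sigma_n(\theta)$,
\begin{equation}\label{as2}
p_n(t)\sim\frac{S(\theta)\,\Pi_n(\theta)\,e^{\theta t}}{\sqrt{2\pi}\,n\sigma}\;\Psi_\delta(|\theta|\sigma)\,\Psi_0((\gamma+\theta)\sigma).
\end{equation}
\item For $t\ge T_n(-\gamma)$, with $\sigma=\sigma_n(-\gamma)$,
\begin{equation}\label{as3}
p_n(t)\sim C(-\gamma)\,\phi_n(-\gamma)\,e^{-\gamma t}\,\Phi\Big(\frac{t-T_n(-\gamma)}\sigma\Big).
\end{equation}
\end{enumerate}
If instead $\gamma=\gamma_*$, then \eqref{as1} still holds, and \eqref{as2} holds uniformly for $T_n(0)+\sqrt n\le t\le Mn$, for every fixed $M$.
\end{theorem}

The factors $\Psi$ tend to one outside the two transition regions, which have width $O(\sqrt n)$.

The formulas simplify if $\sum\lambda_n^2<\infty$, which includes $b_n=1/(n+\beta)$ and $b_n=e^{-cn}$. The transitions then occur at $t\approx n$ and $t\approx n/(1-\gamma)$, and \eqref{as1} becomes $p_n(t)\sim n^{-1}\Phi((n-t)/\sqrt n)$. For $n/t$ in compact subsets of $(1-\gamma,1)$, \eqref{as2} becomes
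\begin{equation}\label{l2}
p_n(t)\sim\frac{D(\theta)S(\theta)}{t\sqrt{2\pi n}}\Big(\frac tn\Big)^ne^{n-t}\exp\Big\{\frac{t(t-n)}{n^2}\sum_{k=1}^n\lambda_k\Big\},\qquad\theta=\frac nt-1,
\end{equation}
where $D$ is the positive function defined by \eqref{D} below. For $\lambda_k=\rho/(k+1)$ the last factor produces the variable power of $n$ in Theorem 2.3 of \cite{ZLK}.

\section{Derivations of the exact representations}

In the orthonormal basis of $\mathcal H$ formed by the normalized unit sequences, $Q$ is the Jacobi matrix $J$ with diagonal entries $-1-\lambda_n$ and off-diagonal entries $\sqrt{a_n}$. By Weyl's theorem its essential spectrum is $[-(1+\sqrt\lambda)^2,-\gamma_*]$. Also
\begin{equation}\label{form}
-\langle f,Qf\rangle=\sum_n\pi_n|f_n|^2+\sum_n(n+1)\pi_{n+1}|f_{n+1}-f_n|^2,
\end{equation}
so every eigenvalue is negative. Hence $0<\gamma\le\gamma_*$.

We use the spectral theorem for bounded Jacobi matrices \cite{AK}. There is a probability measure $\mu$, whose support is the spectrum, such that $f\mapsto\sum(n+1)\pi_nf_n\phi_n$ is unitary from $\mathcal H$ onto $L^2(\mu)$ and turns $Q$ into multiplication by $\nu$. Its Stieltjes transform $\int(\theta-\nu)^{-1}d\mu(\nu)$ is $g_0(\theta)$, and $\mu(\{\nu\})=1/\sum(n+1)\pi_n\phi_n(\nu)^2$. The zeros of $\phi_n$ lie strictly below $-\gamma$, so $\phi_n(-\gamma)>0$.

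The solution of \eqref{ode} is given by the exponential series $e^{tQ}p(0)$, and $p(0)\in\mathcal H$. Therefore
\begin{equation}\label{spec}
p_n(t)=\int e^{\nu t}\,\phi_n(\nu)\Big[\sum_{j\ge0}\pi_j\phi_j(\nu)\Big]d\mu(\nu).
\end{equation}
The inner sum converges in $L^2(\mu)$, and the integral converges absolutely.

\begin{proof}[Proof of Theorem \ref{th1}]
The function $\nu(w)$ maps $0<|w|<\lambda^{-1/2}$ bijectively onto the complement of the essential spectrum. Let $\theta=\nu(w)$, suppose that $(\theta-Q)f=(\varepsilon,0,0,\ldots)$, and put $R(z)=\sum\pi_nf_nz^n$. Multiplying the $n$th equation by $(n+1)\pi_nz^n$ and summing gives
\begin{equation}\label{gf}
(1-z/w)(1-\lambda wz)\,R'=\big[1/w+\lambda w+\alpha-(\lambda+\alpha)z\big]R-\varepsilon .
\end{equation}
With $\varepsilon=0$, $A=A(w)$ and $B=1+\kappa-A$, this yields
\begin{equation}\label{F}
F(z)\equiv\sum_n\pi_n\phi_n(\theta)z^n=(1-z/w)^{-A}(1-\lambda wz)^{-B}.
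\end{equation}
Since $\pi_n=\binom{n+\kappa}n\lambda^n$, this is the standard generating function of the polynomials \eqref{hyp}.

Now take $\varepsilon=1$, $\theta$ outside the spectrum and $f\in\mathcal H$. Then $R(0)=g_0(\theta)$, and $R$ is analytic in $|z|<\lambda^{-1/2}$. If $\Re A>0$, then $R/F\to0$ as $z\to w$ along $[0,w]$. Integrating $(R/F)'$ by means of \eqref{gf} gives
\begin{align}
g_0(\theta)&=\int_0^w(1-z/w)^{A-1}(1-\lambda wz)^{B-1}dz\label{g0a}\\
&=w\int_0^1s^{A-1}(1-\lambda w^2+\lambda w^2s)^{B-1}ds.\label{g0b}
\end{align}

We first find the atoms outside the essential spectrum. Expanding the last factor in \eqref{g0b} about $s=0$ continues $g_0$ meromorphically to the disc, with poles where $A=1-m$, $m\ge1$. We have
\[
A+m-1=-\frac{P_m(w)}{1-\lambda w^2},\qquad P_m(w)=[\alpha+(m-1)\lambda]w^2-\alpha w-m .
\]
The roots of $P_m$ are given by \eqref{wm}. Since $P_m(0)<0$ and $P_m(\pm\lambda^{-1/2})=\alpha/\alpha_\pm-1$, the root $w_m^\pm$ lies in the disc exactly when $\alpha>\alpha_\pm$. At such a root $B=\kappa+m$ and $dA/d\theta=w(2m+\alpha w)/(1-\lambda w^2)^2$. The residue of $g_0$ is therefore
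\begin{equation}\label{mass}
\mu(\{\nu(w)\})=\binom{\kappa+m-1}{m-1}\frac{(\lambda w^2)^{m-1}(1-\lambda w^2)^{\kappa+2}}{2m+\alpha w}.
\end{equation}

Next let $0<\psi<\pi$. The points $\nu_\psi+i0$ and $\nu_\psi-i0$ correspond to $w=\lambda^{-1/2}e^{-i\psi}$ and to $\bar w$. Here $\lambda w=1/\bar w$, $B=\bar A$ and $\Re A>0$. Thus \eqref{g0a} has continuous boundary values, with the same integrand on both sides of the cut. By Stieltjes inversion, $\mu$ is absolutely continuous inside the cut, with density
\begin{align}
\mu'(\nu_\psi)&=\frac1{2\pi i}\int_w^{\bar w}(1-z/w)^{A-1}(1-z/\bar w)^{\bar A-1}dz\nonumber\\
&=\frac{(2\sin\psi)^\kappa\,e^{(2\psi-\pi)\chi}\,|\Gamma(A)|^2}{2\pi\sqrt\lambda\,\Gamma(1+\kappa)}.\label{dens}
\end{align}
In the last step we used the beta integral and $1-\bar w/w=2\sin\psi\;e^{i(\psi-\pi/2)}$.

At the endpoints $w=\pm\lambda^{-1/2}$, the recurrence for $w^n\pi_n\phi_n$ is that of the Laguerre polynomials $L_n^{(\kappa)}(y)$ with $y=\kappa-1-\alpha w$. Hence
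\[
\sum_n\pi_n\phi_n^2=\sum_nL_n^{(\kappa)}(y)^2\Big/\binom{n+\kappa}n=\infty,
\]
because the Laguerre measure is determinate and has no atoms. So the endpoints carry no mass.

At the eigenvalues and inside the cut, $F$ is analytic in $|z|<\lambda^{-1/2}$, so the bracket in \eqref{spec} equals $F(1)$. Substituting \eqref{F}, \eqref{mass} and \eqref{dens}, with $|d\nu_\psi|=2\sqrt\lambda\sin\psi\,d\psi$, gives \eqref{exact}.

It remains to prove \eqref{tails}. If $\alpha>\alpha_+$, the isolated eigenvalue $\nu_1^+$ is the largest, and its term dominates. Otherwise $\gamma=\gamma_*$, so $\phi_n(-\gamma_*)>0$ and small $\psi$ dominates. With $\eta=1-\alpha/\alpha_+$ we have
\[
\chi=\frac\eta{2\psi}+O(\psi),\qquad\nu_\psi=-\gamma_*-\sqrt\lambda\,\psi^2+O(\psi^4).
\]
If $\eta=0$, then $W(\psi)\sim c\,\psi^{1+\kappa}$ with $c>0$, which gives the second line of \eqref{tails}. If $\eta>0$, Stirling's formula gives $W(\psi)\sim c\,\psi\,e^{-\pi\eta/\psi}$. The integrand then peaks at $\psi^3=\pi\eta/(2\sqrt\lambda\,t)$, with width of order $t^{-1/2}$, and Laplace's method gives the first line.
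\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $\lambda=0$, then $J+I$ is compact, so $\mu$ is purely atomic and \eqref{spec} becomes \eqref{disc}. The $2\times2$ block of $J+I$ on $\{n,n+1\}$ has determinant $\lambda_n\lambda_{n+1}-a_n$, which is negative for large $n$. The blocks with $n$ divisible by $3$ are not coupled to each other. Hence the quadratic form of $J+I$ is positive on one infinite-dimensional subspace and negative on another. This gives the two infinite sequences of eigenvalues.

If $\lambda>0$ and $\liminf n(\lambda_n-\lambda)>\alpha_+$, then for some $c>0$ and all large $n$,
\[
2\sqrt{a_n}-1-\lambda_n+\gamma_*=\big(\lambda^{-1/2}-1+o(1)\big)(\lambda_n-\lambda)-\frac{\sqrt\lambda+o(1)}n\ge\frac cn .
\]
Take $f_n=\sin(\pi n/N)$ for $N\le n\le2N$, and $f_n=0$ otherwise. In $\ell^2$,
\[
\langle f,(J+\gamma_*)f\rangle\ge c\sum\frac{f_n^2}n-\sqrt\lambda\sum(f_{n+1}-f_n)^2+2\sum(\sqrt{a_n}-\sqrt\lambda)f_n(f_{n+1}-f_n).
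\]
As $N\to\infty$ the first sum stays bounded away from zero and the other two tend to zero. Thus $\gamma<\gamma_*$.

Finally, if $\gamma<\gamma_*$, then $-\gamma$ is an isolated eigenvalue with a positive eigenvector, and the last assertion follows from \eqref{spec}.
\end{proof}

\section{Balking functions with an algebraic decay rate}

We now prove Theorem \ref{th3}. Suppose first that $b_n=b_0/(n+1)$, and let $w>1$ solve $\rho b_0w(w-1)=1$. Then $(w^n)$ is a positive eigenvector in $\mathcal H$, with eigenvalue $1/w-1$. It is not orthogonal to $\phi(-\gamma)$, so $\gamma=1-1/w$, which is algebraic in $\rho$.

For the converse we shall show that algebraicity confines the leading eigenvectors, for all $\rho$ together, to one finite-dimensional space of sequences. Their growth rates then determine $\gamma(\rho)$.

Since $-\gamma$ is a simple isolated eigenvalue of $J$, and $J$ depends analytically on $\rho>0$, the function $\gamma(\rho)$ is real analytic on $(0,\infty)$. It takes values in $(0,1)$. Taking $f\equiv1$ in \eqref{form} gives
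\begin{equation}\label{gzero}
\gamma(\rho)\le\frac{\sum\rho^nb_0\cdots b_{n-1}}{\sum(n+1)\rho^nb_0\cdots b_{n-1}}\to0,\qquad\rho\to\infty .
\end{equation}
We set
\[
x=1-\gamma,\qquad u=\rho/x^2,\qquad v=\rho/x,\qquad y_n=(n+1)\,x^n\phi_n(-\gamma)>0 .
\]
The eigenvalue equation becomes
\begin{equation}\label{y}
(1+vb_n)\,y_n=y_{n-1}+u\,b_n\frac{n+1}{n+2}\,y_{n+1},\qquad y_{-1}=0,\quad y_0=1 .
\end{equation}
In particular, $y_n$ is a polynomial in $1/u$ and $v/u=x$.

We first put the condition $\phi\in\mathcal H$ in a form that can be continued to complex $u$ and $v$. Given $L>0$, choose $N\ge1$ with $Lb_n\le1/8$ for $n\ge N$. For $|u|,|v|<L$ consider the system
\[
r_n=\Big(1+vb_n-u\,b_n\frac{n+1}{n+2}\,r_{n+1}\Big)^{-1},\qquad n\ge N .
\]
On the ball $\sup|r_n|\le2$ each bracket is within $3/8$ of one, and the right side is a contraction of this ball. Its fixed point $r_n(u,v)$ is holomorphic, is positive for real $u,v$, and satisfies
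\begin{equation}\label{logr}
\log r_n=(u-v+o(1))\,b_n,\qquad n\to\infty .
\end{equation}
The products $r_N\cdots r_n$, with the value $1$ at $n=N-1$, solve the recurrence in \eqref{y} for $n\ge N$. For real $\rho>0$ they correspond to a square summable solution of the Jacobi recurrence, since $\pi_n$ decays faster than any exponential. Two square summable solutions have zero Wronskian and so are proportional. Hence, whenever $u(\rho),v(\rho)<L$,
\begin{equation}\label{min}
y_n=r_n(u,v)\,y_{n-1},\qquad n\ge N .
\end{equation}

\begin{lemma}\label{fin}
If $\gamma(\rho)$ is algebraic on an interval, then the functions $y_0,y_1,\ldots$ of $\rho\in(0,\infty)$ span a finite-dimensional space.
\end{lemma}

\begin{proof}
By analyticity we may take $P$ irreducible. Let $X$ be the compact connected Riemann surface of the curve $P=0$. It contains an arc of the graph of $\gamma$, and $u$, $v$, $x$, $y_n$ are meromorphic on it. Let $X_0$ be $X$ with the finitely many poles of $u$ and $v$ removed.

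Deleting small discs around these poles leaves a connected open set on which $u$ and $v$ are bounded. We can arrange that it contains part of the arc and any given finite subset of $X_0$. By the identity theorem, \eqref{min} holds on this set for a suitable $N$. This has two consequences.
\begin{itemize}
\item[(a)] At a zero of $u$ in $X_0$, the pole orders of the $y_n$ are bounded in $n$.
\item[(b)] At any other point of $X_0$, all $y_n$ are finite, and $|y_n|\le2|y_{n-1}|$ for large $n$.
\end{itemize}

We claim that $x$ is finite at each point of $X\setminus X_0$. If it is not, then $v=xu$ has a pole at that point. Since $v$ is an open map, there is a nearby point of $X_0$ at which $v$ is real and positive and $0<|u|\le v/3$. At this point \eqref{y} gives
\[
|u|\,b_n|y_{n+1}|\ge v\,b_n|y_n|+|y_n|-|y_{n-1}| .
\]
By induction $|y_{n+1}|\ge3|y_n|>0$ for all $n\ge0$, contradicting (b).

So at each point of $X\setminus X_0$ the function $x$ is finite, which forces $u$ to have a pole there. Every $y_n$, being a polynomial in $1/u$ and $x$, is then finite there. By (a) and (b), the $y_n$ have poles of bounded order in a fixed finite set. A meromorphic function on $X$ is determined up to a constant by its principal parts, so the $y_n$ span a finite-dimensional space. Their linear relations extend from the arc to all $\rho>0$ by analyticity.
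\end{proof}

Assume from now on that $\gamma$ is algebraic. By the lemma, the sequences $(y_n(\rho))_{n\ge0}$, $\rho>0$, lie in a finite-dimensional space $Y$, which we take to be their span.

If $\sum b_n<\infty$, then \eqref{logr} and \eqref{min} show that every sequence in $Y$ is bounded. But as $\rho\to\infty$ we have $x\to1$ and $1/u\to0$, by \eqref{gzero}, and then \eqref{y} gives $y_n\to n+1$. This is impossible, because $Y$ is closed under pointwise limits. Hence $\sum b_n=\infty$, and
\[
\frac{\log y_n(\rho)}{b_0+\cdots+b_n}\to u(\rho)-v(\rho),\qquad n\to\infty .
\]
Sequences with distinct values of this limit are linearly independent. The continuous function $u-v$ therefore takes finitely many values, and so it is a constant $c$.

Now $x=1-c/u$ and $\rho=ux^2$, so $X_0$ is the complex $u$-plane. By (a), the functions $z_n=y_n/(n+1)$ are polynomials in $1/u$ of bounded degree. They satisfy
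\begin{equation}\label{z}
u\,b_n(z_{n+1}-z_n)=(1-cb_n)\,z_n-\frac n{n+1}\,z_{n-1},\qquad z_0=1 .
\end{equation}

Consider the set of $u>0$ at which all $z_n$ are positive. It is nonempty, and it is open by \eqref{min}. It is also closed in $(0,\infty)$: if a nonnegative solution of \eqref{y} vanishes at $n$, then it vanishes at $n-1,\ldots,0$. So $z_n>0$ for all $n$ and all $u>0$.

Let $k$ be the largest degree of the $z_n$, and $m$ the first index at which it is attained. The coefficient of $u^{-k}$ in \eqref{z} at $n=m$ gives $cb_m=1$. Positivity of $z_1=1+(1-cb_0)/(b_0u)$ for small $u$ gives $cb_0\le1$. If $m\ge1$, monotonicity forces $cb_0=cb_1=1$. Then $z_1=1$ and $z_2=1-1/(2b_1u)$, which is negative for small $u$. Hence $m=0$ and $k=0$.

Equation \eqref{z} now gives $z_n\equiv1$ and $cb_n=1/(n+1)$. This completes the proof of Theorem \ref{th3}.

\section{Asymptotic results for $n\to\infty$}

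We now prove Theorem \ref{th4}. The letters $K$ and $c$ denote positive constants that may change from line to line.

By \eqref{ode}, $q_n=(n+1)p_n$ satisfies
\[
q_n'=q_{n-1}-(1+\lambda_n)q_n+a_nq_{n+1},\qquad q_n(0)=1,\quad q_{-1}=0 .
\]
Thus $q_n(t)$ is the survival probability of a Markov chain started at $n$. From state $j$ this chain moves down at rate $1$, moves up at rate $a_j$, and is killed at rate $\lambda_j/(j+2)$. It also dies on reaching $-1$.

Let $G_k$ be the defective density of the passage time from $k$ to $k-1$. Let $H_k(t)$ be the probability that the chain started at $k$ is alive at time $t$ and has not reached $k-1$; in particular $H_0=p_0$. Decomposing according to the lowest state visited by time $t$ gives
\begin{equation}\label{dec}
q_n=\sum_{k=0}^nq_{n,k},\qquad q_{n,k}=G_n*\cdots*G_{k+1}*H_k .
\end{equation}

Let $J_k$ be $J$ with its first $k$ rows and columns deleted. Put $e=(1,0,0,\ldots)$ and $\xi_k=(1,\sqrt{a_k},\sqrt{a_ka_{k+1}},\ldots)$. Then, in $\ell^2$,
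\begin{equation}\label{GH}
G_k(t)=\langle e,\exp(tJ_k)e\rangle,\qquad H_k(t)=\langle e,\exp(tJ_k)\xi_k\rangle .
\end{equation}
The Laplace transforms of $G_k$ and $H_k$ are $g_k$ and $h_k$. Indeed, the first is the continued fraction of $J_k$, and conditioning on the first jump gives $h_k=g_k(1+a_kh_{k+1})$.

If $\gamma<\gamma_*$ we let $I=[-\gamma,0]$. The spectrum of $J_1$ then lies strictly to the left of $I$. Otherwise an eigenvector of $J_1$, extended by zero, would maximize the form of $J$, and so would be an eigenvector of $J$ vanishing at $0$, which is impossible.

If $\gamma=\gamma_*$ we let $I=[-\gamma_0,0]$ with $\gamma_0<\gamma$. Since $-w'/w=w/(1-\lambda w^2)\to\infty$ as $\theta\downarrow-\gamma_*$, we can choose $\gamma_0$ so that $-w'/w>M$ at $-\gamma_0$. By \eqref{T} below, this covers $t\le Mn$.

In both cases we enlarge $I$ slightly to the left, to a compact interval $I'$ that still lies to the right of the spectrum of $J_1$, and hence of every $J_k$ with $k\ge1$.

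As $k\to\infty$, both $J_k$ and $\xi_k$ converge in norm. Hence $g_k\to w$ and $h_k\to w/(1-\lambda w)$ uniformly in a complex neighborhood of $I'$. It follows that, uniformly for $\theta\in I'$ and $k\ge1$,
\begin{equation}\label{T}
\begin{gathered}
c\le g_k,\ h_k,\ -g_k'/g_k\le K,\qquad 0<(\log g_k)''\le K,\\
T_k/k\to-w'/w\quad(k\to\infty).
\end{gathered}
\end{equation}
At $\theta=0$, both $h_k$ and $T_k/k$ tend to $1/(1-\lambda)$.

The probability $1-g_k(0)$ of being killed before reaching $k-1$ is given by the formula for $h_k(0)$, with the $j$th entry of $\xi_k$ multiplied by $\lambda_{k+j}/(k+j+2)$. Thus $k(1-g_k(0))\to\delta$. Consequently $\ell$ is nonincreasing and regularly varying with index $-\delta$, and
\begin{equation}\label{pot}
\ell(j)/\ell(k)\le K(1+k/j)^{1+\delta},\qquad j\ge1,\ k\ge0 .
\end{equation}

We now tilt \eqref{dec}. Let $s_k=h_k(\theta)/\Pi_k(\theta)$ and define the probability densities
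\[
f_k(t)=\frac{e^{-\theta t}q_{n,k}(t)}{s_k\,\Pi_n(\theta)},\qquad \bar f(t)=\frac{e^{-\theta t}\,(G_n*\cdots*G_1)(t)}{\Pi_n(\theta)} .
\]
Then
\begin{equation}\label{tilt}
\frac{e^{-\theta t}q_n(t)}{\Pi_n(\theta)}=U+\sum_{k=1}^ns_kf_k(t),\qquad U=\int_0^te^{-\theta s}p_0(s)\,\bar f(t-s)\,ds .
\end{equation}
For $\theta>-\gamma$ the density $f_0$ is also defined, and $U=s_0f_0(t)$.

\begin{lemma}\label{llt}
Write $T_k=T_k(\theta)$ and $\sigma=\sigma_n(\theta)$. The following hold uniformly in $\theta\in I$ and $t$, as $n\to\infty$.
\begin{enumerate}
\item We have $\sigma\bar f(t)=\Phi'((t-T_n)/\sigma)+o(1)$. For $1\le k=o(n)$,
\[
\sigma f_k(t)=\Phi'\big((t-T_n+T_k)/\sigma\big)+o(1).
\]
\item Fix $K_0,c_0>0$. If $1\le k\le n$ and $T_n-T_k-t\le K_0\sqrt n-c_0k$, then
\[
f_k(t)\le Kn^{-1/2}\exp\big(-c_0k/(2\sqrt n)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$, $g_j$ is the Stieltjes transform of a probability measure supported in a fixed bounded interval to the left of $I'$. Hence
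\[
|g_j(\theta+i\omega)|\le g_j(\theta)\,(1+c\omega^2)^{-1/2},\qquad\theta\in I',\ \omega\in\mathbb R .
\]
For $k\le n/2$, the characteristic function of the tilted density of $G_n*\cdots*G_{k+1}$ is therefore at most $(1+c\omega^2)^{-n/4}$ in modulus. After rescaling by $\sigma$ this is dominated by a fixed integrable function.

For $k=o(n)$, this density has mean $T_n-T_k$ and variance $\sigma^2+o(n)$. The third derivatives of the $\log g_j$ are uniformly bounded near $I'$, so the standardized characteristic function tends to $e^{-\omega^2/2}$. Fourier inversion gives uniform convergence of the standardized density to $\Phi'$. The tilted version of $H_k$ has bounded mean for $k\ge1$, so convolving with it does not change the limit. This proves part 1.

The same bound gives $f_k\le Kn^{-1/2}$ for $1\le k\le n/2$ and $\theta\in I'$. For $k>n/2$ we have $f_k\le K$, since $e^{-\theta t}H_k(t)\le K$ by \eqref{GH}. Let $f_k^*$ be the density $f_k$ with $\theta$ replaced by $\theta-n^{-1/2}$. By Taylor's formula,
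\[
f_k(t)=f_k^*(t)\exp\big\{(T_n-T_k-t)/\sqrt n+O(1)\big\}.
\]
This gives part 2. For $k>n/2$, half of the exponential factor supplies the missing $n^{-1/2}$.
\end{proof}

To prove uniformity it suffices to consider an arbitrary sequence $t=t_n$ and to pass to subsequences. We distinguish five cases. In the first two we take $\theta=0$ in \eqref{tilt} and put $d=T_n(0)-t$.

\medskip\noindent\emph{Case 1: $d=O(\sqrt n)$.}
Here $U=O(n^{-1/2})$ and $s_k=h_k(0)/\ell(k)$. After multiplication by $\ell(\sqrt n)$, the sum in \eqref{tilt} is a Riemann sum in $k/\sqrt n$. It is dominated by means of \eqref{pot} and part 2 of Lemma \ref{llt}. Part 1 then gives
\[
\frac{q_n(t)}{\ell(n)}\sim\frac1{(1-\lambda)\sigma}\int_0^\infty\Phi'\Big(\frac{k/(1-\lambda)-d}\sigma\Big)\frac{dk}{\ell(k)},
\]
where the right side has exact order $1/\ell(\sqrt n)\ge1$. This is \eqref{as1}.

\medskip\noindent\emph{Case 2: $d/\sqrt n\to\infty$.}
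By regular variation and \eqref{pot}, \eqref{as1} is now equivalent to $q_n(t)\sim\ell(n)/\ell((1-\lambda)d)$. Fix $\varepsilon\in(0,1)$ and let $j_\pm=\lfloor(1\pm\varepsilon)(1-\lambda)d\rfloor$. For large $n$ we have $j_-<n$.

The chain reaches $j_-$ with probability $\ell(n)/\ell(j_-)$. Given that it does, the passage time has mean $t+(\varepsilon+o(1))d$ and variance $O(n)$. By Chebyshev's inequality,
\[
q_n(t)\ge(1-o(1))\,\ell(n)/\ell(j_-).
\]
In the other direction,
\[
q_n(t)\le\frac{\ell(n)}{\ell(j_+)}+\sum_{j_+<k\le n}q_{n,k}(t),
\]
which is trivially true if $j_+\ge n$. For $k>j_+$ we have $T_k(0)-d\ge c_0k$, with $c_0>0$ depending on $\varepsilon$. Since $j_+/\sqrt n\to\infty$, part 2 of the lemma and \eqref{pot} show that the last sum is $o(\ell(n)/\ell(\sqrt n))$, and hence $o(\ell(n)/\ell(j_+))$. Letting $\varepsilon\to0$ completes the proof of \eqref{as1}.

\medskip
In the remaining cases we take $\theta$ as in \eqref{as2}, or $\theta=-\gamma$ for \eqref{as3}. Then $t\ge T_n(\theta)$, so part 2 of the lemma gives
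\begin{equation}\label{bd}
\sigma f_k(t)\le K,\qquad1\le k\le n .
\end{equation}
Also $|\theta|\ge cn^{-1/2}$, because $t\ge T_n(0)+\sqrt n$ and $|T_n'|\le Kn$.

\medskip\noindent\emph{Case 3: $|\theta|\sigma\to y\in(0,\infty)$.}
We have $\Pi_k(\theta)=\ell(k)\exp\int_\theta^0T_k$. Hence $s_k\le Ke^{-ck/\sqrt n}/\ell(k)$ for all $k$. If $k\sim(1-\lambda)\sigma z$ with $z>0$, then
\[
s_k\sim\frac{z^\delta e^{-yz}}{(1-\lambda)\,\ell((1-\lambda)\sigma)},\qquad\sigma f_k(t)\to\Phi'(z).
\]
Again $U=O(n^{-1/2})$. Applying dominated convergence both to \eqref{tilt} and to $S(\theta)=\sum s_k$, we obtain
\[
\frac{\sigma\,e^{-\theta t}q_n(t)}{S(\theta)\Pi_n(\theta)}\to\frac{\int_0^\infty z^\delta e^{-yz}\Phi'(z)\,dz}{\int_0^\infty z^\delta e^{-yz}\,dz}=\frac{\Psi_\delta(y)}{\sqrt{2\pi}} .
\]
Since $\Psi_0((\gamma+\theta)\sigma)\to1$, this is \eqref{as2}.

\medskip\noindent\emph{Case 4: $|\theta|\sigma\to\infty$ and $(\gamma+\theta)\sigma\to\infty$.}
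By \eqref{T}, $\log g_k(\theta)\ge c|\theta|-K/k$. So there is $j=O(1/|\theta|)$ such that $s_{k+i}\le Ke^{-c|\theta|i}s_k$ for all $k\ge j$ and $i\ge0$. Summing over $k$ gives
\[
\sum_{k\ge j+i}s_k\le Ke^{-c|\theta|i}\,S(\theta).
\]
Choose $i$ with $|\theta|i\to\infty$ and $i=o(\sqrt n)$. By \eqref{bd}, the terms with $k\ge j+i$ contribute $o(S/\sigma)$ to \eqref{tilt}. For $1\le k<j+i$, part 1 of the lemma gives $\sigma f_k(t)\to1/\sqrt{2\pi}$ uniformly.

The same limit holds for $k=0$. Indeed, $f_0$ is the convolution of $\bar f$ with the density $e^{-\theta s}p_0(s)/h_0(\theta)$, whose mean is $O(1/(\gamma+\theta))=o(\sigma)$. If $\gamma<\gamma_*$ this bound follows from Theorem \ref{th2}; otherwise it holds because $\theta$ stays away from $-\gamma$. Thus \eqref{tilt} is asymptotic to $S/(\sqrt{2\pi}\,\sigma)$. This is \eqref{as2}, as both factors $\Psi$ tend to one.

\medskip\noindent\emph{Case 5: $(\gamma+\theta)\sigma\to y\in[0,\infty)$.}
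This occurs only when $\gamma<\gamma_*$. As $\theta\to-\gamma$ we have $\sum_{k\ge1}s_k=O(1)$, so by \eqref{bd} the sum in \eqref{tilt} tends to zero. Let $\tau$ have density $\bar f$. Then
\[
U=\mathrm E\big[e^{-(\gamma+\theta)(t-\tau)}\,e^{\gamma(t-\tau)}p_0(t-\tau);\ \tau\le t\big].
\]
The function $e^{\gamma s}p_0(s)$ is bounded and tends to $C(-\gamma)$, and $(\tau-T_n(\theta))/\sigma$ is asymptotically standard normal. In the range of \eqref{as2} we therefore have
\[
U\to C(-\gamma)\int_0^\infty e^{-yz}\Phi'(z)\,dz .
\]
This agrees with \eqref{as2}, because $S(\theta)\sim h_0(\theta)\sim C(-\gamma)/(\gamma+\theta)$ and
\[
\Psi_0(y)=\sqrt{2\pi}\,y\int_0^\infty e^{-yz}\Phi'(z)\,dz .
\]

For $\theta=-\gamma$ and $t\ge T_n(-\gamma)$, the same argument gives
\[
U=C(-\gamma)\,\Phi\big((t-T_n(-\gamma))/\sigma\big)+o(1),
\]
where $\Phi\ge1/2$. Solving the eigenvalue equation on the states $\ge k$ by the resolvent of $J_k$ gives $(k+1)\phi_k=g_k\cdot k\phi_{k-1}$ at $-\gamma$. Hence $\Pi_n(-\gamma)=(n+1)\phi_n(-\gamma)$, and \eqref{as3} follows. This completes the proof of Theorem \ref{th4}.

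\medskip
We finally derive the simplified forms for $\sum\lambda_k^2<\infty$. From \eqref{g}, uniformly in a complex neighborhood of $I$,
\[
\log g_k=-\log(1+\theta)-\frac{\theta\lambda_k}{(1+\theta)^2}+O\big(\lambda_k^2+\lambda_{k+1}^2+k^{-2}\big).
\]
The errors are summable. So, with $L_n=\lambda_1+\cdots+\lambda_n=o(\sqrt n)$, the limit
\begin{equation}\label{D}
D(\theta)=\lim_{n\to\infty}(1+\theta)^n\,e^{\theta L_n/(1+\theta)^2}\,\Pi_n(\theta)
\end{equation}
exists uniformly there, and is analytic and nonzero. Hence $\ell$ has a positive limit and $T_n(\theta)=n/(1+\theta)+o(\sqrt n)$, which gives the stated form of \eqref{as1}. The solution of $T_n(\theta)=t$ is $n/t-1+o(n^{-1/2})$. It is a stationary point of $\log\Pi_n(\theta)+\theta t$, so replacing it by $n/t-1$ changes this exponent by $o(1)$. This gives \eqref{l2}.

\section{Discussion}

Our results separate the general features of the model in \cite{ZLK} from the special ones. Two sequences of eigenvalues accumulating at $-1$, a purely exponential tail, and three sectors joined by two Gaussian transitions occur for every positive $b_n\to0$. An algebraic decay rate occurs for only one nonincreasing sequence of this kind, up to a constant factor. Theorem \ref{th3} does not exclude describing the eigenvalues as zeros of a transcendental function; Theorem \ref{th2} gives such a description, through the continued fraction $g_0$.

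When $\lambda>0$, Theorem \ref{th1} shows how much balking is needed to replace the Pollaczek--Flatto tail by an exponential one. The threshold is a correction $\alpha_+/n$ to the limiting admission rate. At the threshold there is a third type of tail, with a power-law prefactor and no $t^{1/3}$ term.

Under \eqref{ass}, the range that we have not resolved for general rates is $t/(n+1)\to\infty$ when $\lambda>0$ and $\gamma=\gamma_*$. By \eqref{tails}, the behavior there depends on how $\lambda_n$ approaches its limit. We have also kept the rates fixed in Theorem \ref{th4}, so it does not cover the limits $\rho\to0$ and $\rho\to\infty$ considered in \cite{ZLK}.

\end{document}
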